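\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\bj}{\mathbf{j}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{defn}[proposition]{Definition}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Positive scalar curvature for even Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
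\noindent We prove the unstable Gromov--Lawson--Rosenberg conjecture for spin manifolds whose fundamental group is an even Coxeter group or an arbitrary finite product of dihedral groups. The Coxeter cells of the Davis complex reduce the problem to smash products of Thom spaces of polygons and intervals. We treat these by means of a K\"unneth theorem for bordism of orbifolds.
\end{abstract}

\section{Introduction}
Let $M$ be a closed connected spin manifold of dimension $n\ge5$ with fundamental group $\pi$. If $M$ carries a metric of positive scalar curvature, then its bordism class lies in the kernel of the index map
$$
\ind\colon \Omega_n^{\mathrm{spin}}(B\pi)\longrightarrow KO_n(C^*_r\pi),
$$
whose target is the $K$-theory of the real reduced group $C^*$-algebra \cite{Ro86}. The Gromov--Lawson--Rosenberg conjecture for $\pi$ asserts the converse. It is true for the trivial group \cite{St92} and false for $\Z^4\times\Z/3$ \cite{Sch98}. For finite groups it holds after multiplying $M$ by enough copies of a Bott manifold \cite{RS95}. The unstable statement is harder, because this multiplication kills a large part of the connective $K$-homology $ko_*(B\pi)$ when $\pi$ has large rank.

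The conjecture has been proved for finite groups with periodic cohomology \cite{BGS}, for dihedral groups (by Joachim and Malhotra) and $(\Z/2)^3$ \cite{Ma}, for the semidihedral group of order 16 \cite{MR}, and for $\Z/4\times\Z/4$ \cite{BGR}. For elementary abelian groups of odd order it is known away from the toral classes \cite{BR,Ha16}. Infinite groups with torsion are treated in \cite{DP,DL,Hu}. The finite 2-groups just listed have rank at most three, and the proofs rest on explicit calculations of $ko_*(B\pi)$. To our knowledge, the conjecture was open already for the product of two dihedral groups of order 8.

We prove the conjecture, in every dimension $n\ge5$, for all finitely generated even Coxeter groups (Theorem \ref{thm:main} and Corollary \ref{cor:main}). These groups are usually infinite, and their finite special subgroups are products of arbitrarily many dihedral groups. The obstruction turns out to be a finite list of Dirac indices with coefficients in flat bundles. We also obtain the conjecture for several other families of groups, including all finite products of dihedral groups (Section \ref{sec:other}).

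Our starting point is the method by which S\'anchez-Garc\'\i a \cite{SG} computed the equivariant $K$-homology of even Coxeter groups. He filters the Davis complex by Coxeter cells, studies the interval and the polygons, and passes to their products by a K\"unneth formula. Here the filtration splits $BW$ into Thom spaces, one for each type of cell (Theorem \ref{thm:split}). The K\"unneth step needs a new ingredient, since products create torsion classes that are not products of manifolds. We attach cones on bundles of spherical space forms to each factor. A class that dies in the smash product of the resulting spectra bounds an orbifold, and this yields positive scalar curvature (Theorem \ref{thm:kunneth}). The Bott torsion that survives the cones is detected in mod 2 homology, and we realize it directly. We never have to compute $ko_*(BW)$.

Several ideas come from earlier work. Splittings by retractions are used for graph products in \cite{KLL}. Positive scalar curvature on Toda brackets and on manifolds with Baas--Sullivan singularities appears in \cite{BR,Fu,Ha16}, and Section \ref{sec:kunneth} is a version of this for bundles. The comparison of dihedral groups with $SO(3)$ goes back to \cite{MP}. The change of basis in Section \ref{sec:theta} extends Joachim's treatment of toral classes \cite{Jo}.

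\section{Preliminaries}
We write $\Omega_*$ for spin bordism. Ordinary homology has coefficients in $\F$ unless others are shown. Spectra are connective and of finite type, except that finite spectra may have cells of negative dimension. A pointed space is identified with its suspension spectrum. The dihedral group of order $2m$ is $D_m$, so that $D_1=C_2$ and $D_2=C_2\times C_2$.

\subsection{Positive scalar curvature}
Let $\Omega_n^+(B\pi)\subset\Omega_n(B\pi)$ be the subgroup of classes represented by manifolds of positive scalar curvature. Let $ko_n^+(B\pi)$ be its image under the orientation $\D\colon MSpin\to ko$. We call the elements of either subgroup \emph{positive}. Both subgroups are functorial in $\pi$. The index map is the composite
$$
\Omega_n(B\pi)\xrightarrow{\ \D\ }ko_n(B\pi)\longrightarrow KO_n(B\pi)\longrightarrow KO_n(C_r^*\pi),
$$
where the last arrow is the assembly map. It vanishes on $\Omega^+_n(B\pi)$. We will use the following known results.

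\begin{theorem}\label{thm:known}
\begin{itemize}
\item[(a)] A closed connected spin manifold of dimension $n\ge5$ with fundamental group $\pi$ admits positive scalar curvature if and only if its class lies in $\Omega_n^+(B\pi)$.
\item[(b)] The kernel of $\D\colon\Omega_n(B\pi)\to ko_n(B\pi)$ is contained in $\Omega_n^+(B\pi)$.
\item[(c)] A bundle over a closed manifold admits positive scalar curvature if its fibre is a closed manifold of positive scalar curvature on which the structure group acts by isometries.
\item[(d)] After localization at $2$, the map of spectra $\D$ has a section $s\colon ko\to MSpin$.
\item[(e)] Let $G$ be a finite $2$-group whose irreducible real representations are all of real type. Then the assembly map $KO_n(BG)\to KO_n(\R G)$ is injective for $n\not\equiv3\pmod 4$.
\end{itemize}
\end{theorem}

For (a) and (c) see \cite{GL} and \cite[1.5 and 1.7]{RS95}. Part (b) is due to Stolz \cite{St94} at the prime 2 and to Jung at odd primes; see \cite[proof of 3.7]{RS95} and \cite{Fu}. (The kernel is zero for $n<8$.) Part (d) is in \cite{ABP}. For (e), the kernel of assembly is a sum of copies of $\Z/2^\infty$, and for such groups these occur only in degrees $3$ mod $4$; see \cite{Ro91} and \cite[proof of 4.6]{RS95}.

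For a finite group $G$, write $\K_n(G)\subset\Omega_n(BG)$ for the kernel of the index map. It is preserved by homomorphisms of finite groups and by restriction to subgroups.

\subsection{Transfers}\label{sec:transfers}
Let $E\to B$ be a bundle with closed fibres, compact structure group and vertical tangent bundle $T_v$. For a virtual bundle $\zeta$ over $B$ there is a transfer map of Thom spectra $B^\zeta\to E^{\zeta-T_v}$ \cite{BG}. In cohomology it induces integration along the fibre. In bordism it sends a manifold over $B$ to the total space of the pulled back bundle.

Let $\xi$ be the universal bundle over $BSO(3)$ and put $Y=BSO(3)^\xi$, so that $H^*(Y)=U\cdot\F[w_2,w_3]$ with $|U|=3$. We need three examples.

\medskip\noindent(1) For $m$ even, embed $D_m\subset O(2)\subset SO(3)$. The bundle $BD_m\to BSO(3)$ has fibre $SO(3)/D_m$, and $T_v$ is the pullback of $\xi$. We get a stable map
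$$\tau_m\colon Y\longrightarrow (BD_m)_+ .$$

\noindent(2) The projective bundle of $\xi\oplus\R$ has as its fibre the group $SO(3)$ with the conjugation action. So $T_v$ is again the pullback of $\xi$. Composing the transfer with the classifying map of the tautological line bundle, we get $\tau\colon Y\to\RP^\infty_+$. If $x$ generates $H^1(\RP^\infty)$, then
$$
\tau^*(x^k)=\bar w_{k-3}\,U,\qquad\text{where}\quad \textstyle\sum_i\bar w_i=(1+w_2+w_3)^{-1}.
$$
We write $\tau_1\colon Y_1\to\RP^\infty_+=(BD_1)_+$ for the restriction of $\tau$ to $Y_1=BSO(2)^\xi$.

\medskip\noindent(3) More generally, take the projective bundle of $\xi\oplus\R^{4r-3}$, where $r\geq1$. If $\lambda$ is the tautological line bundle, then $T_v\oplus\R\cong\lambda\otimes(\xi\oplus\R^{4r-3})$. Hence $w_1(T_v)=0$ and $w_2(T_v)=w_2$, so $\xi-T_v$ is spin. The transfer and the Thom isomorphism give maps
$$
\Psi_r\colon\Omega_{n-4r+4}(Y\wedge Z)\longrightarrow\Omega_{n}(\RP^\infty_+\wedge Z),
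$$
natural in the spectrum $Z$. They are compatible with the maps in mod 2 homology dual to $x^k\mapsto\bar w_{k-4r+1}U$. We take $\Psi_1=\tau_*$. For $Z=BG_+$, the image of $\Psi_r$ is positive by Theorem \ref{thm:known}(c).

\subsection{Bott torsion}\label{sec:bott}
In this subsection everything is localized at 2. Let $h\colon ko_*(Z)\to H_*(Z)$ be the Hurewicz map and $\beta\in ko_8$ the Bott class. An element is \emph{Bott torsion} if a power of $\beta$ kills it, that is, if it vanishes in $KO_*(Z)$.

Let $A(1)$ be the subalgebra of the Steenrod algebra generated by $\Sq^1$ and $\Sq^2$. Its top class is $\theta=\Sq^2\Sq^2\Sq^2$. Let $E(1)\subset A(1)$ be the exterior algebra on the Milnor primitives $Q_0,Q_1$. A bounded below $A(1)$-module is free if its $Q_0$- and $Q_1$-homology vanish \cite{AM}. Consider the cyclic modules
\begin{gather*}
J=A(1)/A(1)\Sq^3,\qquad P=\Sigma\, A(1)/A(1)\Sq^2,\\
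L=A(1)\otimes_{E(1)}\F,\qquad \bar A=A(1)/\F\theta .
\end{gather*}
The module $J$ has a basis $g_0,\dots,g_4$, where subscripts denote degrees. Its $Q_0$- and $Q_1$-homology are both spanned by $g_2=\Sq^2g_0$. The module $P$ has a basis $p_1,p_2,p_4$, and $L$ lives in degrees $0$ and $2$. Up to free summands,
\begin{equation}\label{eq:tensor}
J\otimes J\cong\Sigma^4\F,\qquad J\otimes L\cong\Sigma^2L,\qquad J\otimes P\cong\Sigma\bar A .
\end{equation}
The first formula is in \cite{AP}. The second holds because $J\cong\Sigma^2\F\oplus E(1)$ over $E(1)$. For the third, the Cartan formula shows that $g_0\otimes p_1$ generates a copy of $\Sigma\bar A$, and that $\theta(g_0\otimes p_2)=g_4\otimes p_4$. So $g_0\otimes p_2$ generates a free complement.

\begin{defn}
An $A(1)$-module is \emph{admissible} if it is a direct sum of free modules and of modules
$$\Sigma^{4k}\F,\qquad\Sigma^{4k+2}J,\qquad\Sigma^{4k}P,\qquad\Sigma^{2k}L,\qquad\Sigma^{4k+3}\bar A .$$
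Given such a decomposition, we call the generators of the summands $\Sigma^{4k+3}\bar A$ \emph{exceptional}.
\end{defn}

\begin{lemma}\label{lem:adams}
Suppose that $H^*(Z)$ is admissible.
\begin{itemize}
\item[(a)] The Adams spectral sequence for $ko_*(Z)$ collapses. In particular, every linear form on $H^n(Z)$ that kills the images of $\Sq^1$ and $\Sq^2$ lies in the image of $h$.
\item[(b)] If $n\equiv3\pmod4$, every element of $ko_n(Z)$ is Bott torsion.
\item[(c)] The map $h$ is injective on Bott torsion. If $y$ is Bott torsion and $h(y)$ vanishes on the exceptional generators, then $h(y)$ is in the image of the dual $\theta_*$ of $\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
The $E_2$-term is $\Ext_{A(1)}(H^*(Z),\F)$. For $\F$, $\Sigma^2J$, $P$ and $L$ these groups are the standard charts of $ko$, $ko\langle2\rangle$, $ko\langle1\rangle$ and $ku$; see \cite{BC,BrG}. For $\Sigma^3\bar A$, the sequence $0\to\Sigma^9\F\to\Sigma^3A(1)\to\Sigma^3\bar A\to0$ gives one class in stem 3 and filtration 0, together with a copy of the chart of $ko$ starting in stem 8 and filtration 1.

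Thus $E_2=E'\oplus E''$, where $E''$ is spanned by the duals of the free generators and of the exceptional generators. The part $E''$ lies in filtration 0 and is killed by $\beta$. On $E'$ the class $\beta$ is injective, and, reading stems modulo 4:
\begin{itemize}
\item $h_0$ is injective in stem 0;
\item $h_0$ is zero and $h_1$ is injective in stem 1;
\item $h_1$ is zero in stem 2;
\item stem 3 is zero.
\end{itemize}

Suppose that $E_r=E_2$. The differential $d_r$ takes values in $E'$ and commutes with $h_0$, $h_1$ and $\beta$. Linearity over $\beta$ shows that it vanishes on $E''$. Linearity over $h_0$ and $h_1$ shows that it vanishes on $E'$ in stems 1 and 2. On $E'$ in stem 0 it has no target. This proves (a).

Part (b) holds because stems congruent to 3 contain nothing of positive filtration. Finally, the leading term of a nonzero Bott torsion element $y$ is killed by a power of $\beta$. It therefore lies in $E''$ and equals $h(y)$. The duals of the free generators span the image of $\theta_*$, and (c) follows.
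\end{proof}

The operation $\theta_*$ lifts to $ko$-homology. Let $A_1$ be a finite 2-local spectrum with $H^*(A_1)\cong A(1)$ \cite{DM}. Then $ko\wedge A_1\simeq H\F$. More precisely, $h$ followed by evaluation on the bottom class of $A_1$ is an isomorphism $ko_*(A_1\wedge Z)\cong H_*(Z)$. Collapsing $A_1$ to its top cell now gives a natural map
$$
\Theta\colon H_{n+6}(Z)\longrightarrow ko_n(Z).
$$
It has the following properties, for $z\in H_*(Z)$ and $y\in ko_*(Z')$:
\begin{equation}\label{eq:Theta}
h\Theta=\theta_*,\qquad \beta\,\Theta(z)=0,\qquad \Theta(h(y)\times z)=y\times\Theta(z).
\end{equation}
The first holds because $\theta$ is fixed by the conjugation of $A(1)$. The other two follow from the compatibility of the isomorphism above with products.

\section{A K\"unneth theorem for orbifold bordism}\label{sec:kunneth}
\subsection*{Orbifold bordism}
Fix a group $\pi$ and a space $Z$. Consider compact effective smooth orbifolds whose singular set has codimension at least three, equipped with
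\begin{itemize}
\item a spin structure and a principal $\pi$-bundle on the regular part, and
\item a continuous map from the underlying space to $Z$.
\end{itemize}
Let $\M_n(\pi;Z)$ be the bordism group of closed $n$-dimensional objects of this kind, and put $\M_n(\pi)=\M_n(\pi;\mathrm{pt})$.

A regular level set of a smooth function on such an orbifold has a product neighbourhood, so it is an object of the same kind. Hence the usual proof for manifolds shows that $\M_*(\pi;-)$ is a homology theory. We extend its reduced version to finite spectra. Cartesian product defines pairings
$$
\M_*(\pi;Z)\otimes\M_*(\pi';Z')\longrightarrow\M_*(\pi\times\pi';Z\wedge Z').
$$
Viewing a manifold as an orbifold defines a map
$$
\iota\colon\Omega_*(B\pi_+\wedge Z)\longrightarrow\M_*(\pi;Z),
$$
which is multiplicative and natural in $\pi$ and $Z$.

\begin{proposition}\label{prop:surgery}
The kernel of $\iota\colon\Omega_n(B\pi)\to\M_n(\pi)$ is contained in $\Omega_n^+(B\pi)$.
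\end{proposition}

\begin{proof}
We use the equivariant surgery theorem of B\'erard Bergery and Hanke \cite[Theorem 2]{Ha08}. It concerns a manifold, not necessarily compact, with an action of a finite group and an invariant metric of positive scalar curvature. It states that the result of an equivariant surgery of codimension at least three again has such a metric, which agrees with the old one outside a prescribed neighbourhood of the surgery sphere.

Let a manifold $M$ be the boundary of an orbifold $O$ as above. We construct a compact suborbifold $O'$ of codimension zero in the interior of $O$, such that $O'$ contains the singular set in its interior and $\partial O'$ has positive scalar curvature. The complement of the interior of $O'$ is then a spin bordism over $B\pi$ from $M$ to $\partial O'$, as required.

Start with $O'=\varnothing$ and enlarge it step by step, keeping an orbifold metric of positive scalar curvature on $\partial O'$. Suppose that $O\setminus\operatorname{int}O'$ has singular points. Those whose local group has the largest order form a compact manifold with boundary in $\partial O'$. Let $S$ be one of its components, of dimension $d$ and with local group $H$. A tubular neighbourhood of $S$ is a bundle with fibre $D(V)/H$, where $V$ is a representation of $H$ with $\dim V\ge3$.

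Choose a handle decomposition of $S$ relative to $\partial S$. The bundle is trivial over each handle. So adding the tubular neighbourhood to $O'$ amounts to attaching handles $D^i\times D(V')/H$, where $V'=\R^{d-i}\oplus V$. For $i=0$ the boundary gains the round component $S(V')/H$. For $i>0$ the piece $S^{i-1}\times D(V')/H$ of the boundary is replaced by $D^i\times S(V')/H$. Since $\dim V'\ge3$, the surgery theorem applies to the $H$-manifold $S^{i-1}\times\operatorname{int}D(V')$, and positive scalar curvature is preserved.

Once every component $S$ has been treated, the largest order of a local group outside $O'$ has decreased. So the process ends.
\end{proof}

\begin{defn}
A stable map $f\colon Y'\to B\pi_+$ is \emph{conical} if
$$\iota\circ(f\wedge1)_*\colon\Omega_*(Y'\wedge Z)\longrightarrow\M_*(\pi;Z)$$
is zero for every finite spectrum $Z$.
\end{defn}

Integral linear combinations of conical maps are conical. A conical map remains conical when it is preceded by any stable map, or followed by a map induced by a group homomorphism.

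\begin{lemma}\label{lem:conical}
The transfers $\tau_1$ and $\tau_m$, for $m$ even, are conical.
\end{lemma}

\begin{proof}
It is enough to check the definition for $Z=K_+$, with $K$ a finite complex. A class in the image of the transfer is represented by a bundle $E\to N$ whose map to $K$ factors through $N$. The fibre is $S^3/\Gamma$, where $\Gamma$ is $\{\pm1\}$ or binary dihedral. The action of the structure group lifts to a linear action of $SU(2)$ on $\R^4$ commuting with $\Gamma$. Hence $E$ bounds the associated bundle with fibre $D^4/\Gamma$. This is an orbifold whose singular set is $N$, of codimension four. Its regular part is $E\times(0,1]$, so all the structures extend.
\end{proof}

\subsection*{The K\"unneth theorem}
For $i=1,\dots,r$, suppose given a group $\pi_i$ and maps of spectra
$$
Y'_i\xrightarrow{\ f_i\ }B_i\xrightarrow{\ \sigma_i\ }(B\pi_i)_+
$$
such that $\sigma_if_i$ is conical. Let $j_i\colon B_i\to X_i$ be the cofibre of $f_i$. For $I\subset\{1,\dots,r\}$, write $B_I,X_I,\sigma_I,j_I$ for the smash products over $I$, and $\pi_I$ for the direct product. We drop the subscript when $I$ is the whole set. Call a map \emph{negligible} if it has the form
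$$
(j_Ig)\wedge1\colon Y'\wedge X_{I^c}\longrightarrow X
$$
for some $I$ and some $g\colon Y'\to B_I$ such that $\sigma_Ig$ is conical.

\begin{theorem}\label{thm:kunneth}
For each $n$ there is a homomorphism $R\colon\Omega_n(X)\to\M_n(\pi)$ such that $R\,j_*=\iota\,\sigma_*$, and such that $R\,\phi_*=0$ for every negligible map $\phi$.
\end{theorem}

\begin{proof}
Replace $Y_i'$, $B_i$ and $Y'$ by their skeleta of dimension $n+2$. This does not change the bordism groups in question, so we may assume that these spectra, and hence the $X_i$, are finite. Denote Spanier--Whitehead duals by $(-)^\vee$.

A map $f\colon Y'\to B\pi_+$ defines an element of $\Omega_0(B\pi_+\wedge Y'^\vee)$. Let $[f]\in\M_0(\pi;Y'^\vee)$ be its image under $\iota$. This construction is natural and multiplicative. It gives zero if $f$ is conical, since that element is the image under $f\wedge1$ of the coevaluation class in $\Omega_0(Y'\wedge Y'^\vee)$.

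In particular $[\sigma_i]$ restricts to zero along $f_i$. By the exact sequence of $X_i^\vee\to B_i^\vee\to Y_i'^\vee$, there is a class $c_i\in\M_0(\pi_i;X_i^\vee)$ that restricts to $[\sigma_i]$ along $j_i$. Put $c=c_1\times\dots\times c_r\in\M_0(\pi;X^\vee)$ and define
$$
R(y)=\mathrm{ev}_*\bigl(c\times\iota(y)\bigr),\qquad\text{where}\quad \mathrm{ev}\colon X^\vee\wedge X\to S^0 .
$$
The restriction of $c$ along $j$ is $[\sigma]$, which gives $Rj_*=\iota\sigma_*$. Its restriction along $(j_Ig)\wedge1$ is $[\sigma_Ig]\times\prod_{i\notin I}c_i=0$, which gives the second assertion.
\end{proof}

\begin{corollary}\label{cor:kunneth}
\begin{itemize}
\item[(a)] If $y\in\Omega_n(B)$ and $j_*y=0$, then $\sigma_*y$ is positive.
\item[(b)] Let $y\in ko_n(B)_{(2)}$. If $j_*y$ is a sum of elements in the images of negligible maps, then $\sigma_*y\in ko_n^+(B\pi)_{(2)}$.
\end{itemize}
\end{corollary}

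\begin{proof}
In (a) we have $\iota\sigma_*y=Rj_*y=0$, and Proposition \ref{prop:surgery} applies. In (b), the section $s$ of Theorem \ref{thm:known}(d) commutes with all stable maps, so $\iota\sigma_*s(y)=R\,s(j_*y)=0$. Hence $\sigma_*s(y)$ is 2-locally positive, and its image under $\D$ is $\sigma_*y$.
\end{proof}

\section{Even Coxeter groups and the Davis complex}
Let $(W,S)$ be a Coxeter system with $S$ finite. It is \emph{even} if the order $m_{st}$ of $st$ is even or infinite whenever $s\ne t$. We assume this from now on. For $T\subset S$, let $i_T\colon W_T\to W$ be the inclusion of the subgroup generated by $T$. Since $W$ is even, sending $S\setminus T$ to the identity defines a retraction $p_T\colon W\to W_T$.

Call $T$ \emph{spherical} if $W_T$ is finite, and let $\mathcal S$ be the set of spherical subsets. The \emph{Coxeter cell} $C_T$ is the convex hull of a generic orbit in the reflection representation of $W_T$. The \emph{Davis complex} $\Sigma$ is the realization of the poset of cosets $wW_T$ with $T\in\mathcal S$. It is contractible, and it is a union of Coxeter cells, one copy of $C_T$ for each coset $wW_T$ \cite{Da}.

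For $T\in\mathcal S$ put
$$
B_T=(EW_T)_+\wedge_{W_T}(C_T/\partial C_T).
$$
This is the Thom space of the reflection representation over $BW_T$. Let $q_T\colon(BW_T)_+\to B_T$ be the zero section, and put $\pi_T=q_T\circ Bp_T$. Finally, define a stable self-map of $(BW_T)_+$ by
$$
\varepsilon_T=\sum_{U\subset T}(-1)^{|T\setminus U|}\,B(i_Up_U),
$$
where $i_U$ and $p_U$ now refer to $W_T$.

\begin{theorem}\label{thm:split}
The maps $\pi_T$ define a stable equivalence
$$
BW_+\simeq\bigvee_{T\in\mathcal S}B_T .
$$
There are stable maps $\sigma_T\colon B_T\to(BW_T)_+$ with $q_T\sigma_T=1$ and $\sigma_Tq_T=\varepsilon_T$, and the inverse equivalence has components $Bi_T\circ\sigma_T$.
\end{theorem}

\begin{proof}
Let $\Sigma_k$ be the union of the Coxeter cells of dimension at most $k$. The spaces $F_k=EW\times_W\Sigma_k$ form a finite filtration of $EW\times_W\Sigma\simeq BW$. The open cells of type $T$ form a single orbit with stabilizer $W_T$. So, as in \cite[Theorem 5.2]{SG},
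$$
F_k/F_{k-1}\cong\bigvee_{T\in\mathcal S,\ |T|=k}B_T .
$$
The map of posets $wW_U\mapsto p_T(w)W_{U\cap T}$ gives a map $\Sigma\to C_T$ which is equivariant with respect to $p_T$. It is the identity on $C_T$, and it sends a cell of type $U$ into $\partial C_T$ unless $T\subset U$. Therefore, if $|T|=k$, the restriction of $\pi_T$ to $F_k$ is the projection of $F_k/F_{k-1}$ onto its summand $B_T$. By induction on $k$ and the five lemma, the maps $\pi_T$ with $|T|\le k$ induce an isomorphism from $H_*(F_k;\Z)$ to $\bigoplus_{|T|\le k}\widetilde H_*(B_T;\Z)$. This proves the first statement.

Apply it to $W_T$, and let $\sigma_T$ be the inclusion of the summand $B_T$. For spherical $T'$ and $U$, the composite $\pi_{T'}\circ B(i_Up_U)$ equals $\pi_{T'}$ if $T'\subset U$. Otherwise it is null, because it factors through $BW_{U\cap T'}$, and $W_{U\cap T'}$ fixes a point of $\partial C_{T'}$. Taking alternating sums, we find that $\pi_{T'}\circ Bi_T\circ\varepsilon_T$ is $q_T$ for $T'=T$ and zero for $T'\ne T$. Applied to $W_T$, this identity gives $\sigma_Tq_T=\varepsilon_T$. Applied to $W$, it then gives the last statement.
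\end{proof}

Every irreducible finite Coxeter group of rank at least three has some $m_{st}=3$. So a finite $W_T$ is a product of copies of $C_2$ and of dihedral groups $D_m$ with $m$ even. Grouping the factors $C_2$ in pairs, we can write
\begin{equation}\label{eq:factors}
W_T=D_{m_1}\times\dots\times D_{m_a}\times(D_1)^{\delta},\qquad m_i\text{ even},\quad\delta\in\{0,1\}.
\end{equation}
Thus $C_T$ is a product of polygons and at most one interval. Accordingly $B_T$, $q_T$ and $\varepsilon_T$ are smash products of the corresponding objects for the factors. The same is true of $\sigma_T$, since $q_T$ is a split epimorphism.

\section{Cones on some Coxeter cells}\label{sec:cells}
For $m=1$ or $m$ even, write $B(m)$, $q$, $\sigma$ and $\varepsilon$ for the objects attached to the top cell of $D_m$. Define
$$
X(m)=\text{the cofibre of }\ q\circ\tau_m .
$$
The map $\sigma q\tau_m=\varepsilon\tau_m$ is conical, by Lemma \ref{lem:conical}. So these spectra can be used in Theorem \ref{thm:kunneth}. We now compute their cohomology.

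\medskip\noindent\framebox{Rank 1} Here $B(1)=\RP^\infty$.

\begin{proposition}\label{prop:rank1}
The map $H^*(X(1))\to\widetilde H^*(\RP^\infty)$ is injective. Its image is $P\oplus\bigoplus_{l\ge1}\Sigma^{4l+2}L$, where $P$ is generated by $x$.
\end{proposition}

\begin{proof}
On $BSO(2)$ we have $w_3=0$. So $\tau_1^*(x^{2i+3})=w_2^iU$, and $\tau_1^*$ kills all other powers of $x$. Hence $(q\tau_1)^*$ is onto, and its kernel is spanned by $x$ and the classes $x^{2i}$ with $i\ge1$. This kernel is the direct sum of $\langle x,x^2,x^4\rangle$ and the submodules $\langle x^{4l+2},x^{4l+4}\rangle$.
\end{proof}

\noindent\framebox{Rank 2} Let $m$ be even and let $\rho$ be the reflection representation of $D_m$. Put $v=w_1(\rho)$ and $w=w_2(\rho)$. For $j\ge1$ set
$$
J_j=\begin{cases}\Sigma^{4j}\F&j\text{ even},\\ \Sigma^{4j-2}J&j\text{ odd}.\end{cases}
$$

\begin{proposition}\label{prop:rank2}
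\begin{itemize}
\item[(a)] The map $H^*(X(m))\to\widetilde H^*(B(m))$ is injective. As an $A(1)$-module, $H^*(X(m))$ is the direct sum of $\bigoplus_{j\ge1}J_j$ and a free module. For $j$ odd, the generator of $J_j$ pulls back to $w^{2j-1}\in H^*(BD_m)$.
\item[(b)] The groups $H_*(X(m);\Z[\frac12])$ are free and concentrated in degrees divisible by $4$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Write $\Lambda=\F[v,w]=H^*(BO(2))$. Since $m$ is even, there is a character of $D_m$ of order two which is nontrivial on a generating rotation. It restricts to the generator of $H^1$ of the fibre of the circle bundle $BD_m\to BO(2)$. Hence $H^*(BD_m)$ is a free $\Lambda$-module of rank two. In particular $q^*$ identifies $\widetilde H^*(B(m))$ with the ideal $(w)$.

Integration over the circle gives an exact sequence of $A(1)$-modules
$$
0\longrightarrow w\Lambda\longrightarrow(w)\longrightarrow uw\Lambda\longrightarrow0,
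$$
where $u$ is the Thom class of $\det\rho$. The map $\tau_m^*$ is this integration followed by the map $\gamma\colon uw\Lambda\to H^*(Y)$ given by integration along $BO(2)\to BSO(3)$.

The latter is the projective bundle of $\xi$, and $\xi$ pulls back to $\rho\oplus\det\rho$. So $w_2=w+v^2$ and $w_3=vw$. The ring $\Lambda$ is free over $\F[w_2,w_3]$ on $1,v,v^2$, and $\gamma(uf)$ is $U$ times the coefficient of $v^2$ in $f$. Thus $\gamma(uw)=U$, and $\gamma$ is onto. It follows that $H^*(X(m))$ is the kernel $N$ of $\tau_m^*$ on $(w)$, and that there is an exact sequence
$$
0\longrightarrow w\Lambda\longrightarrow N\longrightarrow\ker\gamma\longrightarrow0 .
$$

We compute the $Q_0$- and $Q_1$-homology. For $e\in\{0,1\}$,
\begin{align*}
Q_0(u^ev^iw^k)&=(e+i+k)\,u^ev^{i+1}w^k,\\
Q_1(u^ev^iw^k)&=k\,u^ev^{i+1}w^{k+1}+(e+i+k)\,u^ev^{i+3}w^k,
\end{align*}
and in $H^*(Y)$,
\begin{align*}
Q_0(Uw_2^iw_3^k)&=i\,Uw_2^{i-1}w_3^{k+1},\\
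Q_1(Uw_2^iw_3^k)&=(1+i+k)\,Uw_2^iw_3^{k+1}.
\end{align*}
For $Q_1$ on $u^ew\Lambda$, filter by powers of $v$. The first term of the formula leaves only the classes $u^ew^{2j}$ with $j\geq 1$. Their degrees all have the same parity, so they survive. We obtain the following bases of cycles, indexed by $j\ge1$:
$$
\begin{array}{c|ccc}
 & w\Lambda & uw\Lambda & H^*(Y)\\ \hline
Q_0 & w^{2j} & uw^{2j-1} & Uw_2^{2j-2}\\
Q_1 & w^{2j} & uw^{2j-1}w_2 & Uw_2^{2j-1}
\end{array}
$$
Modulo $w_3$ we have $w^2\equiv w_2w$, and so $\gamma(uw^k)\equiv Uw_2^{k-1}$. All boundaries in $H^*(Y)$ are multiples of $w_3$. Hence $\gamma$ is an isomorphism on $Q_0$- and $Q_1$-homology, and $\ker\gamma$ is free.

Now $\Sq^1$ and $\Sq^2$ kill the powers of $w^4$, and $\Sq^3w=0$. So there is a map $\bigoplus_jJ_j\to w\Lambda$ sending the generator of $J_j$ to $w^{2j}$ for $j$ even, and to $w^{2j-1}$ for $j$ odd. For $j$ odd it sends the middle class of $J_j$ to $w^{2j}$ and the top class to $v^2w^{2j}$. It is thus injective on the socle, hence injective, and it is an isomorphism on $Q_0$- and $Q_1$-homology. Therefore $N/\bigoplus_jJ_j$ is free, and (a) follows.

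(b) Use coefficients in $\Z[\frac12]$. By Theorem \ref{thm:split}, the reduced homology of $B(m)$ is that of $BD_m$, which is concentrated in degrees $4j+3$. The homology of $Y$ is free of rank one in each degree $4j+3$ and is zero otherwise. The fibre $SO(3)/D_m$ is a homology 3-sphere, since binary dihedral groups have abelianization of order 4. The Gysin sequence
$$
H_{4j}(BSO(3))\longrightarrow H_{4j+3}(BD_m)\longrightarrow H_{4j+3}(BSO(3))=0
$$
shows that $q\tau_m$ is onto in homology. So the homology of $X(m)$ is the kernel of this map, shifted up by one.
\end{proof}

\section{Bott torsion coming from mod 2 homology}\label{sec:theta}
\begin{proposition}\label{prop:theta}
If $G$ is a finite even Coxeter group, then the image of $\Theta\colon H_{n+6}(BG)\to ko_n(BG)$ is contained in $ko_n^+(BG)$.
\end{proposition}

\begin{proof}
The image consists of elements of order at most two, so we may localize at 2. The mod 2 cohomology of a dihedral group is detected on its elementary abelian 2-subgroups \cite[Chapter IV]{AdM}. By the K\"unneth formula the same holds for $G$. We may therefore assume that $G$ is elementary abelian, and we write it additively.

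Let $e_k$ generate $H_k(\RP^\infty)$. For $g\in G$, let $e_k(g)$ be its image under the homomorphism $C_2\to G$ determined by $g$. These classes generate the Pontryagin ring $H_*(BG)$, and
$$
e_k(g+g')=\sum_ie_i(g)\,e_{k-i}(g').
$$
Let $I$ be the ideal generated by the $e_k(g)$ with $k\notin\{0,1,2,4,8\}$.

\smallskip\noindent\emph{Step 1: $\Theta(I)$ is positive.} Each such $k$ can be written as $4r-1+i$ with $r\ge1$ and $i\in\{0,2,3,9\}$. The corresponding classes $\bar w_i$ are $1$, $w_2$, $w_3$ and $w_3^3$, all nonzero. So for every $z\in H_*(BG)$, the class $e_k\times z$ is the image of some $z_0\in H_*(Y\wedge BG_+)$ under the homological version of $\Psi_r$.

By Theorem \ref{thm:known}(d), the map
$$\Omega_*(Y\wedge A_1\wedge BG_+)\longrightarrow ko_*(Y\wedge A_1\wedge BG_+)\cong H_*(Y\wedge BG_+)$$
is onto. Let $\zeta$ be a preimage of $z_0$. Then $\Psi_r(\zeta)$ is a preimage of $e_k\times z$ under the analogous map. Collapse $A_1$ to its top cell. By naturality, $\Theta(e_k\times z)$ lies in the image of $\D\Psi_r$, so it is positive. Pushing forward along the homomorphism $C_2\times G\to G$ determined by $g$ shows that $\Theta(e_k(g)z)$ is positive.

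\smallskip\noindent\emph{Step 2: the quotient by $I$.} For $k\in\{1,2,4,8\}$, the sum formula gives
$$
e_k(g)\,e_k(g')\equiv e_{2k}(g+g')+e_{2k}(g)+e_{2k}(g')\pmod I .
$$
So a monomial with a repeated index is congruent to a sum of monomials with fewer factors. Hence $H_*(BG)/I$ is spanned by monomials whose indices are distinct elements of $\{1,2,4,8\}$. It remains to show that $\Theta(z)$ is positive for
$$z=e_{k_1}\times\dots\times e_{k_t}\in H_*((\RP^\infty)^t)$$
with such indices.

If no index is 8, then $\Theta(z)=0$. Indeed, $z$ comes from the stable summand $(\RP^\infty)^{\wedge t}$, which is $(t-1)$-connected, and $k_1+\dots+k_t-6<t$.

\smallskip\noindent\emph{Step 3: the index 8.} Now let $z=e_8\times z'$, where $z'\in H_*(Z)$ with $Z=(\RP^\infty)^{t-1}_+$. By Step 2, $\Theta(z')=0$. Let $Y^{(7)}$ be the 7-skeleton of a minimal 2-local cell structure on $Y$. The map $\tau$ sends its homology isomorphically onto the span of $e_3,e_5,e_6,e_7$.

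The cofibre $C$ of $Y^{(7)}\to\RP^\infty_+$ therefore has cells in dimensions $0,1,2,4,8,9,\dots$. Its 4-skeleton has cohomology $\F\oplus P$, so $ko_7$ of this skeleton is zero. Hence there is a class $y\in ko_8(C)$ such that $h(y)$ is the image of $e_8$. By \eqref{eq:Theta}, the image of $\Theta(z)$ in $ko_*(C\wedge Z)$ is $y\times\Theta(z')=0$. So $\Theta(z)$ comes from $ko_*(Y^{(7)}\wedge Z)$. By Theorem \ref{thm:known}(d) it lies in the image of $\D\Psi_1$, and it is positive.
\end{proof}

\section{Positive scalar curvature for even Coxeter groups}
Fix a nonempty spherical subset $T$, and decompose $W_T$ as in \eqref{eq:factors}. We use Theorem \ref{thm:kunneth} with the cofibres of Section \ref{sec:cells}. Thus $\sigma=\sigma_T$, and
$$
j\colon B_T\longrightarrow X=X(m_1)\wedge\dots\wedge X(m_a)\wedge X(1)^{\wedge\delta}.
$$
By Propositions \ref{prop:rank1} and \ref{prop:rank2}, the map $j$ is onto in mod 2 homology.

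\begin{lemma}\label{lem:torsion}
The module $H^*(X)$ is admissible. Every Bott torsion element of $ko_n(X)_{(2)}$ is the sum of an element $\Theta(j_*z)$, with $z\in H_{n+6}(B_T)$, and of elements in the images of negligible maps.
\end{lemma}

\begin{proof}
For $\bj=(j_1,\dots,j_a)$ put $J_\bj=J_{j_1}\otimes\dots\otimes J_{j_a}$ and $|\bj|=\sum j_i$. By \eqref{eq:tensor}, up to free summands $J_\bj$ is $\Sigma^{4|\bj|}\F$ if $|\bj|$ is even, and $\Sigma^{4|\bj|-2}J$ if $|\bj|$ is odd. Propositions \ref{prop:rank1} and \ref{prop:rank2} and a further use of \eqref{eq:tensor} show that $H^*(X)$ is admissible. The same holds for any smash product of some of the factors of $X$.

Exceptional generators occur only when $\delta=1$. In that case there is one, say $e_\bj$, in each summand $J_\bj\otimes P$ with $|\bj|$ odd. It has degree $4|\bj|-1$. We claim that for each such $\bj$ there is a class $y_\bj\in ko_{4|\bj|-1}(X)$, in the image of a negligible map, such that $h(y_\bj)$ is $1$ on $e_\bj$ and $0$ on the other exceptional generators.

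Some entry of $\bj$ is odd. To simplify the notation, suppose that it is $j_1$. Put $X'=X(m_2)\wedge\dots\wedge X(m_a)$. The module $J_{j_2}\otimes\dots\otimes J_{j_a}$ is the sum of a free module and a trivial module $\F\, b$. We may choose the decomposition of $J_\bj\otimes P$ so that
$$e_\bj=w^{2j_1-1}\otimes b\otimes x .$$
By Lemma \ref{lem:adams}(a), there is a class $y'\in ko_*(X')$ such that $h(y')$ is $1$ on $b$ and vanishes on all the other summands of $H^*(X')$.

Let $\Delta\colon C_2\to D_{m_1}\times C_2$ send the generator $c$ to $(-1,c)$, where $-1$ is the central rotation. Define $g$ as the composite
$$
Y_1\xrightarrow{\ \tau_1\ }\RP^\infty_+\xrightarrow{\ B\Delta\ }B(D_{m_1}\times C_2)_+\xrightarrow{\ q\wedge q\ }B(m_1)\wedge B(1).
$$
The map $(\sigma\wedge\sigma)g=(\varepsilon\wedge\varepsilon)\circ B\Delta\circ\tau_1$ is conical, so $g$ defines a negligible map $\phi\colon Y_1\wedge X'\to X$. Since $B\Delta$ pulls $w$ back to $x^2$, we have
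$$
g^*(w^{2j_1-1}\otimes x)=\tau_1^*(x^{4j_1-1})=w_2^{2j_1-2}\,U .
$$
Consider the inclusion $\CP^{2j_1-2}\subset BSO(2)$. The sum of $\xi$ and the tangent bundle of $\CP^{2j_1-2}$ is spin. So we get a class $\kappa\in ko_{4j_1-1}(Y_1)$, and $h(\kappa)$ is $1$ on $w_2^{2j_1-2}U$.

Put $y_\bj=\phi_*(\kappa\times y')$. Then $h(y_\bj)$ is $1$ on $e_\bj$. If it is nonzero on $e_{\bj'}$, the choice of $y'$ forces $j_i'=j_i$ for $i\ge2$. Comparing degrees, we get $\bj'=\bj$. This proves the claim.

The classes $y_\bj$ are Bott torsion by Lemma \ref{lem:adams}(b). Given a Bott torsion element, subtract suitable classes $y_\bj$ to obtain a Bott torsion element $y$ such that $h(y)$ vanishes on all exceptional generators. By Lemma \ref{lem:adams}(c) and the surjectivity of $j_*$, we have $h(y)=\theta_*(j_*z)$ for some $z$. By \eqref{eq:Theta}, the difference $y-\Theta(j_*z)$ is Bott torsion and is killed by $h$. It is therefore zero, by Lemma \ref{lem:adams}(c).
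\end{proof}

\begin{proposition}\label{prop:cell}
Let $T$ be spherical and let $y\in\Omega_n(B_T)$. If $(\sigma_T)_*y\in\K_n(W_T)$, then $(\sigma_T)_*y$ is positive.
\end{proposition}

\begin{proof}
If $T=\varnothing$, then $\D y=0$, because $ko_n\to KO_n$ is injective. So Theorem \ref{thm:known}(b) applies. If $T\ne\varnothing$, then $B_T$ is rationally trivial and $\Omega_n(B_T)$ is finite. The odd and 2-primary parts of $y$ are multiples of $y$, so we may treat them separately.

Suppose that $y$ has odd order. If $\delta=1$, then $y=0$, since $\RP^\infty$ is trivial away from 2. If $\delta=0$, then $H_*(X;\Z[\frac12])$ is free and concentrated in degrees divisible by 4, by Proposition \ref{prop:rank2}(b). The same is true of $\Omega_*[\frac12]$. So the Atiyah--Hirzebruch spectral sequence collapses, and $\Omega_*(X)[\frac12]$ is torsion free. Hence $j_*y=0$, and Corollary \ref{cor:kunneth}(a) applies.

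Suppose now that $y$ is 2-primary, and put $\bar y=\D y$. We first show that $j_*\bar y$ is Bott torsion. For $n\equiv3\pmod4$ this is Lemma \ref{lem:adams}(b). For other $n$, let $G$ be the quotient of $W_T$ by the odd parts of the rotation subgroups of its factors. Then $G$ is a product of dihedral 2-groups, its irreducible real representations are of real type, and $BW_T\to BG$ is a 2-local stable equivalence. By Theorem \ref{thm:known}(e), the class $\sigma_*\bar y$ vanishes in $KO_n(BG)$, hence in $KO_n(BW_T)$. Thus $\bar y=(q_T)_*\sigma_*\bar y$ is Bott torsion, and so is $j_*\bar y$.

By Lemma \ref{lem:torsion}, there is a class $z\in H_{n+6}(B_T)$ such that $j_*(\bar y-\Theta z)$ is a sum of elements in the images of negligible maps. By Corollary \ref{cor:kunneth}(b), an odd multiple of $\sigma_*(\bar y-\Theta z)$ is positive. This class is 2-primary, so it is itself positive. The class $\sigma_*\Theta z=\Theta(\sigma_*z)$ is positive by Proposition \ref{prop:theta}. Hence $\sigma_*\bar y$ is positive, and so is $\sigma_*y$, by Theorem \ref{thm:known}(b).
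\end{proof}

\begin{theorem}\label{thm:main}
Let $W$ be a finitely generated even Coxeter group and let $n\ge0$. For a class $y\in\Omega_n(BW)$ the following are equivalent:
\begin{itemize}
\item[(i)] $y$ is represented by a manifold of positive scalar curvature;
\item[(ii)] $\ind(y)=0$ in $KO_n(C_r^*W)$;
\item[(iii)] $(Bp_T)_*y\in\K_n(W_T)$ for every spherical subset $T$.
\end{itemize}
\end{theorem}

\begin{proof}
That (i) implies (ii) is Rosenberg's theorem \cite{Ro86}.

Assume (ii). Coxeter groups have the Haagerup property \cite{BJS}, so the map $C^*_{\max}W\to C^*_rW$ induces an isomorphism in complex $K$-theory \cite{HK}. It then does so in real $K$-theory as well \cite{Sch04}. Hence the index of $y$ vanishes in $KO_n(C^*_{\max}W)$. This index is natural for all group homomorphisms, which gives (iii).

Assume (iii), and put $y_T=(\pi_T)_*y\in\Omega_n(B_T)$. By Theorem \ref{thm:split},
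$$
y=\sum_{T\in\mathcal S}(Bi_T)_*(\sigma_T)_*y_T,\qquad(\sigma_T)_*y_T=(\varepsilon_T)_*(Bp_T)_*y .
$$
The map $\varepsilon_T$ is a linear combination of maps induced by endomorphisms of $W_T$, so it preserves $\K_n(W_T)$. By Proposition \ref{prop:cell}, every term of the sum is positive.
\end{proof}

All irreducible real representations of $W_T$ are of real type, so $KO_n(\R W_T)$ is a sum of copies of $KO_n(\mathrm{pt})$, one for each of them. Together with Theorem \ref{thm:known}(a), this gives the following.

\begin{corollary}\label{cor:main}
The Gromov--Lawson--Rosenberg conjecture holds for every finitely generated even Coxeter group $W$. Explicitly, let $M$ be a closed connected spin manifold of dimension $n\ge5$ with fundamental group $W$.
\begin{itemize}
\item[(a)] If $n\equiv3,5,6,7\pmod8$, then $M$ admits positive scalar curvature.
\item[(b)] If $n\equiv0\pmod4$, it does so if and only if $\widehat A(M)=0$.
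\item[(c)] If $n\equiv1,2\pmod8$, it does so if and only if the mod $2$ index of the Dirac operator twisted by the flat bundle $p_T^*V$ vanishes for every spherical $T$ and every irreducible real representation $V$ of $W_T$.
\end{itemize}
\end{corollary}

In (b) we used that the index twisted by $p_T^*V$ is determined by the number $\dim V\cdot\widehat A(M)$.

\section{Some other groups}\label{sec:other}
We end with two consequences for groups that need not be even Coxeter groups. The first uses the transfer argument of Kwasik and Schultz \cite{KS}.

\begin{corollary}\label{cor:finite}
Let $G$ be a finite group. Suppose that for each prime $p$ it has a subgroup of index prime to $p$ which is a product of groups $D_m$, $m\ge1$. Then the Gromov--Lawson--Rosenberg conjecture holds for $G$.
\end{corollary}

\begin{proof}
Let $H$ be such a subgroup for the prime $p$. Since $D_{2m}\cong D_m\times C_2$ for $m$ odd, $H$ is a retract of a finite even Coxeter group. So $\K_n(H)=\Omega_n^+(BH)$ by Theorem \ref{thm:main}.

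The group $\D\K_n(G)\subset ko_n(BG)$ is finite. The transfer to $H$ followed by the inclusion maps it into $ko_n^+(BG)\subset\D\K_n(G)$. This composite is induced by a stable self-map of $BG_+$ which is multiplication by $[G:H]$ in integral homology, and hence is a $p$-local equivalence. It is therefore injective, and so bijective, on the $p$-part of $\D\K_n(G)$. Thus $\D\K_n(G)=ko_n^+(BG)$, and we conclude by Theorem \ref{thm:known}(a) and (b).
\end{proof}

The hypothesis is preserved by finite direct products. It holds for all dihedral groups, for the symmetric groups on at most seven letters, for the Coxeter groups of types $B_3$ and $H_3$, and for the groups $SL_2(2^k)$.

Theorem \ref{thm:main} has no restriction on the dimension. As in \cite{JS}, this allows us to add free abelian factors, in contrast with the example $\Z^4\times\Z/3$.

\begin{corollary}
The Gromov--Lawson--Rosenberg conjecture holds for $W\times\Z^k$, for every finitely generated even Coxeter group $W$ and every $k\ge0$.
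\end{corollary}

\begin{proof}
Suppose that $\ker(\ind)=\Omega_n^+(B\pi)$ for all $n$. Every class in $\Omega_n(B\pi\times S^1)$ has the form $y_0+y_1\times[S^1]$, with $y_0,y_1\in\Omega_*(B\pi)$. Under the splitting
$$KO_n(C^*_r(\pi\times\Z))\cong KO_n(C_r^*\pi)\oplus KO_{n-1}(C_r^*\pi),$$
its index is $(\ind y_0,\ind y_1)$. If this vanishes, then $y_0$ and $y_1$ are positive, and so is the given class. Now use Theorem \ref{thm:main}, induction on $k$, and Theorem \ref{thm:known}(a).
\end{proof}

\begin{remark}
We do not settle the conjecture for arbitrary Coxeter groups. When some $m_{st}$ is odd, the retractions $p_T$ need not exist, and cells other than products of polygons and intervals may appear. The first symmetric group not covered by Corollary \ref{cor:finite} is the one on eight letters.
\end{remark}

\end{document}
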